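\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremAk}{Theorem Ak}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Purely periodic expansions without tilings]{Purely periodic expansions of rational numbers in cubic bases, without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma(\beta)$ be the length of the largest interval $[0,c)$ in which all rational numbers have a purely periodic $\beta$-expansion. For a cubic base $\beta$, Adamczewski, Frougny, Siegel and Steiner proved that $\gamma(\beta)$ is positive exactly when $\beta$ is a Pisot unit with the finiteness property, and that it is then irrational if $\beta$ has non-real conjugates. Their argument rests on the theory of Thurston tilings. We give a short elementary proof of both results, in which this theory is replaced by one application of the pigeonhole principle to backward orbits.
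\end{abstract}

\maketitle

\section{Introduction}

In base ten, the expansion of $1/3$ repeats from its first digit on, whereas that of $1/6$ does not, and fractions of both kinds occur in every subinterval of $(0,1)$. Other bases can behave quite differently. When the base is the golden ratio, all rational numbers in $(0,1)$ are of the first kind~\cite{Schmidt}. When it is the square of the golden ratio, none of them is~\cite{HI}.

The expansions in question are those of R\'enyi~\cite{Renyi}. Given $\beta>1$, put $T(x)=\beta x-\lfloor\beta x\rfloor$ for $x\in[0,1]$. The \emph{$\beta$-expansion} of $x\in[0,1)$ is
$$
x=\sum_{n\ge1}d_n\beta^{-n},\qquad d_n=\lfloor\beta T^{n-1}(x)\rfloor .
$$
It is finite when $T^n(x)=0$ for some $n$, and purely periodic when $x$ belongs to the set $P\subset[0,1)$ of periodic points of $T$. We are interested in the quantity
$$
\gamma(\beta):=\sup\{c\in[0,1)\mid \Q\cap[0,c]\subset P\}.
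$$
A \emph{Pisot unit} is an algebraic unit $\beta>1$ whose other conjugates have modulus less than~$1$. Akiyama~\cite{Ak98} showed that $\gamma(\beta)>0$ if $\beta$ is a Pisot unit with the finiteness property of Frougny and Solomyak~\cite{FS}:
$$
{\rm (F)}:\quad\text{all elements of $\Z[1/\beta]\cap[0,1)$ have a finite $\beta$-expansion.}
$$
The converse holds in degree $2$ by \cite{Schmidt,HI}, and there $\gamma(\beta)$ is always $0$ or $1$. Degree $3$ was treated by Adamczewski, Frougny, Siegel and Steiner~\cite{AFSS}, whose two theorems are reproved in this note.

\begin{theorem}\label{th1}
A cubic number $\beta>1$ satisfies $\gamma(\beta)>0$ if and only if it is a Pisot unit with Property {\rm (F)}.
\end{theorem}

\begin{theorem}\label{th2}
If $\beta$ is a cubic Pisot unit with Property {\rm (F)} and $\Q(\beta)$ is not totally real, then $\gamma(\beta)$ is irrational. In particular, it lies strictly between $0$ and $1$.
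\end{theorem}

The proof in \cite{AFSS} begins with the description of $P$ by fractal tiles due to Ito and Rao~\cite{IR}. It needs to know that the tiles have interior points~\cite{Ak02}, that they form a tiling~\cite{ARS}, and that their subtiles do not overlap~\cite{BS}. It then studies expansions in a conjugate base in order to show that the tiles spiral around certain boundary points. We know of no other proof; subsequent work on $\gamma(\beta)$ has turned to non-unit bases~\cite{MS,HS} and to other numeration systems~\cite{MP}.

\medskip

None of these ingredients is used below. The only result on $\beta$-expansions that we quote is one direction of Akiyama's list of cubic units with Property (F) \cite[Theorem~3]{Ak00}. It is also an input of~\cite{AFSS}, and we do not need it for Theorem~\ref{th2}.

\begin{theoremAk}
A Pisot number with minimal polynomial $X^3-aX^2-bX-1$, where $a\ge0$ and $-1\le b\le a+1$, has Property {\rm (F)}.
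\end{theoremAk}

Our main tool, Lemma~\ref{lem:closing}, says roughly that a point of $\Q(\beta)$ is periodic if its conjugates are close enough to those of a periodic point. It gives the ``if'' part of Theorem~\ref{th1} in a few lines. From \cite{AFSS} we keep the idea that a non-real conjugate of $\beta$ turns the plane through an irrational angle. Together with the lemma, this shows that periodicity spreads from the rational numbers on one side of a rational point to all nearby elements of $\Q(\beta)$ with nearby conjugates. Thus $\gamma(\beta)$ cannot be a rational number in $(0,1)$. The points $0$ and $1$ are then dealt with by observing that two distinct periodic points never have the same image.

\section{Periodic expansions in a cubic base}

We begin with the classical restrictions on the base. The arguments are those of Schmidt~\cite{Schmidt} and Akiyama~\cite{Ak98}, and are included for completeness. If $y\in P$ has period $m$ and digits $d_1,d_2,\ldots$, then
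\begin{equation}\label{eq:per}
(\beta^m-1)\,y=d_1\beta^{m-1}+\cdots+d_m .
\end{equation}

\begin{proposition}\label{prop:pisot}
A cubic number $\beta>1$ with $\gamma(\beta)>0$ is a Pisot unit, and its two other conjugates are both negative or both non-real.
\end{proposition}

\begin{proof}
For every large integer $q$, relation \eqref{eq:per} with $y=1/q$ shows that $\beta$ is a root of a monic integer polynomial whose constant term is prime to $q$. So $\beta$ is an algebraic integer whose norm is prime to every large $q$, that is, a unit.

Let $\alpha\ne\beta$ be a conjugate of $\beta$. For rational $y\in(0,\gamma(\beta))$, we may replace $\beta$ by $\alpha$ in \eqref{eq:per}. Comparing signs excludes $0<\alpha<1$. If $|\alpha|>1$, we get $y=\sum_{n\ge1}d_n\alpha^{-n}$. Fix a large $j$ and let $y$ decrease to $\beta^{-j}$. Then $d_j\to1$ and every other digit tends to $0$, so that $\beta^{-j}=\alpha^{-j}$. This cannot hold for two consecutive values of $j$. Finally, if $|\alpha|=1$, then $\alpha$ is not real and the unit $\beta$ has norm $\beta\alpha\overline{\alpha}=\beta$, which is absurd.
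\end{proof}

The map $T$ permutes $P$. This has the following consequence, which will be our source of non-periodic points.

\begin{lemma}\label{lem:merge}
Let $u\ne v$ be points of $[0,1)$ with finite expansions. If $h>0$ is small enough, then $u+h$ and $v+h$ are not both in $P$.
\end{lemma}

\begin{proof}
Take $n$ with $T^n(u)=T^n(v)=0$. For small $h>0$ we have $T^n(u+h)=\beta^nh=T^n(v+h)$, and $T^n$ is injective on $P$.
\end{proof}

\noindent{\bf\itshape Convention.} --- From here on, $\beta$ is a cubic Pisot unit, so that $\Z[1/\beta]=\Z[\beta]$. We put $K=\Q(\beta)$. For $x\in K$, we let $\|x\|$ be the maximum of $|\sigma(x)|$ over the two non-identical embeddings $\sigma\colon K\to\C$.

\medskip

Set $C=\beta/(1-\|\beta\|)$. By \eqref{eq:per}, every $y\in P$ lies in $K$ and satisfies $\|y\|\le C$. For each integer $q\ge1$, the set
$$
F_q:=\{x\in q^{-1}\Z[\beta]\cap[0,1]\mid \|x\|\le C+1\}
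$$
is finite, being a bounded part of a lattice in the Minkowski space of $K$. It is mapped into itself by $T$, since $\|T(x)\|\le\|\beta\|\,\|x\|+\beta$. Hence every rational number in $[0,1]$ has a finite orbit, as is well known~\cite{Schmidt}. In particular,
$$
V:=\{T^n(1)\mid n\ge1\}\setminus\{0\}
$$
is finite. Its elements are algebraic integers in $(0,1)$, so they are irrational.

\section{A closing lemma}

The next lemma is a finitary version of the pigeonhole argument behind the description of $P$ in \cite{IR,BS}. For the role of $V$, compare \cite[Theorem~1]{MS}. Note that the hypothesis involving $V$ is automatic when $x\le y$.

\begin{lemma}\label{lem:closing}
For every $q\ge1$ there are $\varepsilon_q\in(0,1]$ and an integer $p\ge1$ with the following property. Let $x\in q^{-1}\Z[\beta]\cap[0,1]$ and $y\in P$ satisfy $\|x-y\|<\varepsilon_q$, and suppose that there is no $t\in V$ with $y<t\le x$. Then
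\begin{itemize}
\item[(i)] $x\in P$, unless $x=1$;
\item[(ii)] $x+\beta^{-p}(y-x)\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the cardinality of $F_q$, let $p=N!$, and choose $\varepsilon_q$ so that $\varepsilon_q\|\beta^{-n}\|\le1$ for $0\le n\le p+N$. Let $y_n$ be the point of $P$ with $T^n(y_n)=y$, and put
$$
x_n:=y_n+\beta^{-n}(x-y)\qquad(n\ge0).
$$
Then $x_0=x$, and $\beta x_{n+1}-x_n=\beta y_{n+1}-y_n$ is a non-negative integer. It follows that $x_n\in q^{-1}\Z[\beta]$ and $x_n\ge\beta^{-n}x$.

Let $I=[0,1)$ if $x<1$, and $I=(0,1]$ if $x=1$. We claim that all $x_n$ lie in $I$. Otherwise, take the least $n\ge1$ with $x_n\notin I$. Then $y_n<1\le x_n$, so the numbers $t_j=y_j+\beta^{n-j}(1-y_n)$ satisfy $y_j<t_j\le x_j$; both weak inequalities are strict if $x=1$. Thus $t_j\in(0,1)$ for $0\le j<n$. As $t_n=1$ and $\beta t_{j+1}-t_j\in\Z$, we get $t_0=T^n(1)\in V$, contrary to the hypothesis.

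Consequently $x_n=S(x_{n+1})$, where $S\colon I\to I$ is multiplication by $\beta$ modulo~$1$. By the choice of $\varepsilon_q$, the $N+1$ points $x_p,\ldots,x_{p+N}$ lie in $F_q$, so two of them coincide. Therefore $x_p$ is periodic under $S$, with a period at most $N$. This period divides $p$, whence $x=S^p(x_p)=x_p$. This proves (i), because $S=T$ when $x<1$. It also shows that the number in (ii) is $y_p$.
\end{proof}

As a first application we recover the result of Akiyama~\cite{Ak98} mentioned in the introduction.

\begin{corollary}\label{cor:positive}
If $\beta$ has Property {\rm (F)}, then $\gamma(\beta)>0$.
\end{corollary}

\begin{proof}
Let $r>0$ be a rational number smaller than $\varepsilon_1$ and than all positive elements of $F_1$, and let $q$ be its denominator. The orbit of $r$ is finite and $\beta$ is invertible in the finite ring $\Z[\beta]/q\Z[\beta]$. So there is an $n$ with $y:=T^n(r)\in P$ and $\beta^n\equiv1\pmod q$. Then $y\equiv\beta^nr\equiv r$ modulo $\Z[\beta]$, that is, $x:=y-r\in\Z[\beta]$. If $x$ were negative, $-x$ would belong to $F_1\cap(0,r]$, which is empty. Hence $0\le x<y$ and $\|x-y\|=r<\varepsilon_1$, and Lemma~\ref{lem:closing}(i) gives $x\in P$. By (F), the expansion of $x$ is also finite. Thus $x=0$ and $r=y\in P$.
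\end{proof}

\section{Rational endpoints}

Throughout this section, $\beta$ has a non-real conjugate $\alpha$. We write $z\mapsto z'$ for the embedding of $K$ that sends $\beta$ to $\alpha$, so that $\|z\|=|z'|$. The following statement takes the place of the spiral points of~\cite{AFSS}.

\begin{proposition}\label{prop:spread}
Let $J\subset(0,1)$ be a non-empty open interval with $J\cap\Q\subset P$, and let $x$ be a rational endpoint of $J$. Then there is $\delta>0$ such that $P$ contains every $z\in K\cap[0,1)$ with
$$
z<x+\delta\quad\text{and}\quad|z'-x|<\delta .
$$
\end{proposition}

\begin{proof}
Let $\varepsilon_q$ and $p$ be given by Lemma~\ref{lem:closing} for the denominator $q$ of $x$. As $V$ is a finite set of irrational numbers, there is $\delta\in(0,\varepsilon_q)$ such that $(x-\delta,x+\delta)$ does not meet $V$. We shrink $J$ so that it lies in this interval, and consider the points
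$$
y=x+\beta^{-pn}(r-x)\in J,\qquad\text{where } r\in J\cap\Q \text{ and } n\ge0 .
$$
Their conjugates are $y'=x+\alpha^{-pn}(r-x)$. For fixed $r$, the distance $|y'-x|$ increases with $n$. By Lemma~\ref{lem:closing}(ii) and induction on $n$, we thus have $y\in P$ whenever $|y'-x|<\delta$.

The numbers $y'$ are dense in $\C$. Indeed, if $\alpha^m$ were real for some $m\ge1$, it would lie in a proper subfield of the cubic field $\Q(\alpha)$, hence in $\Q$, and would then be equal to $\beta^m$, which is impossible. So $\arg\alpha$ is an irrational multiple of $\pi$. The closure of the set of all $y'$ contains the segments $x+\alpha^{-pn}(J-x)$. These start at $x$, their directions are dense, and their lengths tend to infinity.

Now let $z$ be as in the statement, say $z\in\ell^{-1}\Z[\beta]$. By density, one of the points $y$ satisfies both $|y'-x|<\delta$ and $|y'-z'|<\varepsilon_\ell$. Then $y\in P$. Since $y>x-\delta$ and $z<x+\delta$, there is no $t\in V$ with $y<t\le z$. Lemma~\ref{lem:closing}(i), applied to $z$ and $y$, gives $z\in P$.
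\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

It remains to combine Proposition~\ref{prop:spread} with Lemma~\ref{lem:merge}. When $\beta$ has a non-real conjugate, the pairs $(z,z')$ with $z\in K$ form the rational span of a lattice in $\R\times\C$. They are therefore dense, so we can prescribe $z$ and $z'$ independently, up to arbitrarily small errors.

\begin{proof}[Proof of Theorem~\ref{th1}]
One implication is Corollary~\ref{cor:positive}. For the other, let $\gamma(\beta)>0$. By Proposition~\ref{prop:pisot}, $\beta$ is a Pisot unit of norm $1$, so its minimal polynomial has the form $f=X^3-aX^2-bX-1$. As $\beta$ is its only root outside the open unit disc, $f(1)$ and $f(-1)$ are negative. This means that $1-a\le b\le a+1$, and in particular $a\ge0$. By Theorem~Ak, it suffices to rule out $b\le-2$.

Assume that $b\le-2$. Put $k=a+b$, so that $1\le k\le a-2$, and
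$$
w=\frac{k}{\beta-1},\qquad u=\frac{-b-1}{\beta^2},\qquad v=\frac{k+1}{\beta}+\frac1{\beta^3}.
$$
The equation $f(\beta)=0$ can be written as $w=\beta-a+1+\beta^{-1}$. Since $\beta w=k+w$, we obtain
$$
\beta^2w=k\beta+k+w=(k+1)\beta+b+1+\beta^{-1}=\beta^2(v-u).
$$
We also obtain $\beta-a+1\ge(\beta-1)^{-1}-\beta^{-1}>\beta^{-2}$. The positive integers $k+1$ and $-b-1$ are at most $a-1$, hence less than $\beta-\beta^{-2}$. It follows that $u,v,w\in(0,1)$ and
\begin{equation}\label{eq:uvw}
T(w)=w,\qquad T^2(u)=T^3(v)=0,\qquad w+u=v .
\end{equation}

If the other roots $\alpha_1,\alpha_2$ of $f$ were negative, we would have $-b=\beta(\alpha_1+\alpha_2)+\alpha_1\alpha_2<1$. So they are non-real, and Proposition~\ref{prop:spread} applies to $J=(0,\gamma(\beta))$ and $x=0$. With $\delta$ as given there, fix $m\ge1$ with $\beta^{-m}<\delta$ and put $\rho=|\alpha|^m\delta$. Writing $z=T^m(\beta^{-m}z)$, we see that $P$ contains every $z\in K\cap[0,1)$ with $|z'|<\rho$.

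Fix $n\ge1$ with $|\alpha^nw'|<\rho$. Choose $s=u+h\in K$, with $h>0$ arbitrarily small and with $s'$ so close to $-\alpha^nw'$ that
$$
|s'|<\rho\quad\text{and}\quad|w'+\alpha^{-n}s'|<\rho .
$$
As $w+s=v+h<1$, both $s$ and $w+\beta^{-n}s$ lie in $[0,1)$, and hence in $P$. Since $T(w)=w$, the first $n$ images of the latter point are $w+\beta^{1-n}s,\ldots,w+s$. So $u+h$ and $v+h$ are both in $P$, which contradicts Lemma~\ref{lem:merge}.
\end{proof}

Relation \eqref{eq:uvw} is an explicit instance of weak finiteness, the arithmetic condition behind the tiling theorem of \cite{Ak02,ARS}. The proof shows that this single instance is enough.

\begin{proof}[Proof of Theorem~\ref{th2}]
We have $\gamma(\beta)>0$ by Corollary~\ref{cor:positive}. Suppose that $\gamma(\beta)$ is rational, and apply Proposition~\ref{prop:spread} to $J=(0,\gamma(\beta))$ and $x=\gamma(\beta)$. All rational numbers in $[0,1)$ at distance less than $\delta$ from $\gamma(\beta)$ then belong to $P$. By the definition of $\gamma(\beta)$, this forces $\gamma(\beta)=1$.

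So $P$ contains every $z\in K\cap[0,1)$ with $|z'-1|<\delta$. Choose an arbitrarily small $h>0$ in $K$ with $|h'-1|<|\alpha|\delta$. Then $P$ contains $h$ and $1+(h-1)/\beta$, and hence also
$$
T\bigl(1+(h-1)/\beta\bigr)=T(1)+h .
$$
But $T(1)=\beta-\lfloor\beta\rfloor$ is non-zero, and its expansion is finite by (F). This contradicts Lemma~\ref{lem:merge} for $u=0$ and $v=T(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFSS}
B.~Adamczewski, Ch.~Frougny, A.~Siegel and W.~Steiner, \emph{Rational numbers with purely periodic $\beta$-expansion}, Bull. London Math. Soc. \textbf{42} (2010), 538--552.

\bibitem{Ak98}
S.~Akiyama, \emph{Pisot numbers and greedy algorithm}, in: Number Theory (Eger, 1996), de Gruyter, Berlin, 1998, 9--21.

\bibitem{Ak00}
S.~Akiyama, \emph{Cubic Pisot units with finite beta expansions}, in: Algebraic Number Theory and Diophantine Analysis (Graz, 1998), de Gruyter, Berlin, 2000, 11--26.

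\bibitem{Ak02}
S.~Akiyama, \emph{On the boundary of self affine tilings generated by Pisot numbers}, J. Math. Soc. Japan \textbf{54} (2002), 283--308.

\bibitem{ARS}
S.~Akiyama, H.~Rao and W.~Steiner, \emph{A certain finiteness property of Pisot number systems}, J. Number Theory \textbf{107} (2004), 135--160.

\bibitem{BS}
V.~Berth\'e and A.~Siegel, \emph{Purely periodic $\beta$-expansions in the Pisot non-unit case}, J. Number Theory \textbf{127} (2007), 153--172.

\bibitem{FS}
Ch.~Frougny and B.~Solomyak, \emph{Finite beta-expansions}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 713--723.

\bibitem{HI}
M.~Hama and T.~Imahashi, \emph{Periodic $\beta$-expansions for certain classes of Pisot numbers}, Comment. Math. Univ. St. Paul. \textbf{46} (1997), 103--116.

\bibitem{HS}
T.~Hejda and W.~Steiner, \emph{Beta-expansions of rational numbers in quadratic Pisot bases}, arXiv:1411.2419.

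\bibitem{IR}
S.~Ito and H.~Rao, \emph{Purely periodic $\beta$-expansions with Pisot unit base}, Proc. Amer. Math. Soc. \textbf{133} (2005), 953--964.

\bibitem{MP}
Z.~Mas\'akov\'a and E.~Pelantov\'a, \emph{Periodicity and pure periodicity in alternate base systems}, arXiv:2402.01367.

\bibitem{MS}
M.~Minervino and W.~Steiner, \emph{Tilings for Pisot beta numeration}, arXiv:1310.1277.

\bibitem{Renyi}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem{Schmidt}
K.~Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. \textbf{12} (1980), 269--278.

\end{thebibliography}

\end{document}
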